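\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\keyword}[1]{\textbf{\emph{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\SPA}{\SP_2(\A,\sigma)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mW}{\mathsf{W}}
\newcommand{\mX}{\mathsf{X}}
\newcommand{\mY}{\mathsf{Y}}
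\newcommand{\vt}{\mathbf{t}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vw}{\mathbf{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\title[Short Proofs for Symplectic Matrices and Markov Triples]{Short Proofs for Symplectic Matrices and Markov Triples Over Involutive Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg, Kaufman and Wienhard extended the trace identities of $\SL_2$, its Hopf algebra of matrix functions, and the Markov equation to rings with anti-involution. We give short, self-contained proofs of these results. The Markov equation is handled by a noncommutative Vieta involution, and the integrality of its solutions by two symplectic matrices which anticommute on one vector. These replace the total angle theorem and the Laurent phenomenon for noncommutative surfaces. The Hopf algebra structure is obtained without verifying any of its defining relations. We also correct the trace identity for powers.
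\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the algebra of $2\times2$ matrices over a commutative ring comes from the adjugate $M\mapsto \tr(M)\Id-M$. This map reverses products and restricts to inversion on $\SL_2$. It yields the Cayley--Hamilton theorem and Fricke's trace identities, and through them it leads to the Markov equation
\[a^2+b^2+c^2=3abc.\]
Two elementary facts govern the mutation $a\mapsto a'=(b^2+c^2)/a$. It preserves the equation because it is an involution and
\begin{equation}\label{eq:classical}
\frac{a^2+b^2+c^2}{abc}=\frac{a}{bc}+\frac{a'}{bc}.
\end{equation}
Moreover, the numbers it produces from $(1,1,1)$ are entries of matrices in $\SL_2(\Z)$, by work of Cohn \cite{Cohn}.

For a ring $\A$ with an anti-involution $\sigma$, the place of $\SL_2$ is taken by the group $\SPA$ of \cite{ABRRW}. Greenberg, Kaufman and Wienhard \cite{GKW} carried the classical story over to this group; see also the survey \cite{W}. Their paper does not designate a single main theorem, so we prove each of its three principal results. We abbreviate $A^*=\sigma(A)$ and $A^{-*}=\sigma(A^{-1})$.

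The first result is a Cayley--Hamilton theorem with its trace identities \cite[Section 4]{GKW}. The Cayley--Hamilton theorem itself already has a two-line proof, which we repeat and do not improve. We shorten the proof of the commutator identity. The identity for powers fails as stated, and we give a counterexample and a corrected version.

The second result is that the algebra of matrix functions on the quantization $\SPA_q$ is a generalized Hopf algebra \cite[Section 6]{GKW}. The original proof expands the coproduct and antipode on the defining relations and tests the axioms on generators, with representative cases written out. We observe that the target of the coproduct is a free product. The structure maps are then given by three symplectic matrices, and the axioms are identities that hold in every group. This method is standard for Brown's unitary algebra \cite{Brown} and the dual groups of Voiculescu \cite{V}; see \cite{Z} and \cite[Section 1]{CU}. Our only contribution here is to see that it applies.

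The third result, where we gain the most, is the construction of noncommutative Markov numbers \cite[Section 8]{GKW}. Consider a triple for which each of the six terms of
\begin{align*}
F(A,B,C)={}&A^{-*}BC^{-*}+B^{-*}CA^{-*}+C^{-*}AB^{-*}\\
&+C^{-*}BA^{-*}+A^{-*}CB^{-*}+B^{-*}AC^{-*}
\end{align*}
is fixed by $\sigma$. Then the mutation
\[(A,B,C)\mapsto (C^*A^{-1}C^*+BA^{-*}B,\;C,\;B^*)\]
preserves $F$. It can be iterated indefinitely if the six terms are positive, and the iterates are integral if $A,B,C$ are integral units. In \cite{GKW} the invariance is deduced from the theorem of Berenstein and Retakh that total angles on a noncommutative surface do not depend on the triangulation \cite[Theorem 3.40]{BR}. The integrality rests on the Laurent phenomenon, which in this setting is a main theorem of \cite{BR}.

We use neither theorem, and no surfaces or cluster algebras. For invariance we show that \eqref{eq:classical} survives in the noncommutative setting. For integrality we exhibit $\mX,\mY\in\SPA$ such that $\mX\mY+\mY\mX$ has vanishing first column, and we show that mutation amounts to replacing $\mY$ by $\mX^{-1}\mY$. Inverting a symplectic matrix requires no division, so no new denominators arise.

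The noncommutative angles and their addition law are due to \cite{BR}; we verify the two instances we need. The use of matrices follows Cohn. Commutative versions with Laurent polynomial entries appear in \cite{MW,EVW,BG}, and matrix methods for noncommutative polygons appear in \cite{CHJ}. Our pair $(\mX,\mY)$ is modelled on the holonomy of a punctured torus, which is built from a triangulation in \cite{AGRW} and \cite[Section 7.3]{GKW}.

\subsection{Outline of the Paper}
Section~\ref{sec:groups} fixes notation. The remaining sections are independent of one another. They treat the trace identities (Section~\ref{sec:trace}), the Hopf algebra (Section~\ref{sec:hopf}) and Markov triples (Section~\ref{sec:markov}). We do not revisit the comparisons with Manin matrices and quantum $\SL_2$, the cluster structure on the square, or the examples in \cite{GKW}.

\section{Symplectic Groups over Involutive Rings}\label{sec:groups}

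Let $\A$ be a unital ring with an anti-involution $\sigma\colon A\mapsto A^*$. We call $A$ \keyword{symmetric} if $A^*=A$. For a matrix $\mM$ we write $\sigma(\mM)$ for the result of applying $\sigma$ to each entry, so that $\mM\mapsto\sigma(\mM)^T$ reverses products. Fix a central unit $q$ with $q^*=q^{-1}$, and put
\[\Omega=\begin{bmatrix}0&1\\-q^{-1}&0\end{bmatrix},\qquad \mM=\begin{bmatrix}A&B\\C&D\end{bmatrix}.\]

\begin{definition}
The \keyword{left} and \keyword{right symplectic monoids} $\SPA_q^l$ and $\SPA_q^r$ are defined by $\sigma(\mM)^T\Omega\mM=\Omega$ and $\mM\Omega\sigma(\mM)^T=\Omega$ respectively. Their intersection is $\SPA_q$. We omit the subscript when $q=1$. The \keyword{adjoint} of $\mM$ is
\[\mM^\dagger=\Omega^{-1}\sigma(\mM)^T\Omega=\begin{bmatrix}D^*&-qB^*\\-q^{-1}C^*&A^*\end{bmatrix}.\]
\end{definition}

\begin{lemma}\label{lem:group}
The left and right monoids are given by $\mM^\dagger\mM=\Id$ and $\mM\mM^\dagger=\Id$ respectively. In particular $\SPA_q$ is a group, with $\mM^{-1}=\mM^\dagger$.
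\end{lemma}
\begin{proof}
Since $\Omega^2$ is central, we also have $\mM^\dagger=\Omega\sigma(\mM)^T\Omega^{-1}$. This gives the first claim. The adjoint reverses products and fixes $\Id$, so the condition $\mM^\dagger=\mM^{-1}$ passes to products and inverses.
\end{proof}

In coordinates,
\begin{equation}\label{eq:entries}
\begin{aligned}
\mM^\dagger\mM&=\begin{bmatrix}D^*A-qB^*C&D^*B-qB^*D\\A^*C-q^{-1}C^*A&A^*D-q^{-1}C^*B\end{bmatrix},\\
\mM\mM^\dagger&=\begin{bmatrix}AD^*-q^{-1}BC^*&BA^*-qAB^*\\CD^*-q^{-1}DC^*&DA^*-qCB^*\end{bmatrix}.
\end{aligned}
\end{equation}
In each matrix $\sigma$ exchanges the diagonal entries. Setting both equal to $\Id$ thus gives exactly the six quantum symplectic equations of \cite{GKW}.

\section{Trace Identities}\label{sec:trace}

In this section $q=1$. Put $\tr(\mM)=A+D$ and $\det_l(\mM)=A^*D-C^*B$. The definitions give
\begin{equation}\label{eq:basic}
\sigma(\mM)+\mM^\dagger=\tr(\mM)^*\,\Id,\qquad \tr(\mM\mN)^*=\tr(\sigma(\mN)\sigma(\mM)).
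\end{equation}

\begin{theorem}[Cayley--Hamilton]\label{thm:CH}
Let $\mM,\mN\in\Mat_2(\A)$ and $x=\tr(\mM)$. Then
\[\sigma(\mM)\mM-x^*\mM=-\mM^\dagger\mM=-\begin{bmatrix}\det_l(\mM)^*&D^*B-B^*D\\A^*C-C^*A&\det_l(\mM)\end{bmatrix},\qquad
\mM\sigma(\mM)-\mM x^*=-\mM\mM^\dagger.\]
Hence $\mM\in\SPA^l$ if and only if $\sigma(\mM)\mM=x^*\mM-\Id$, and $\mM\in\SPA^r$ if and only if $\mM\sigma(\mM)=\mM x^*-\Id$. Moreover $\tr(\sigma(\mM)\mN)+\tr(\mM^\dagger\mN)=x^*\tr(\mN)$.
\end{theorem}
\begin{proof}
Multiply the first identity in \eqref{eq:basic} by $\mM$ on either side, and use \eqref{eq:entries} and Lemma~\ref{lem:group}. For the last claim multiply it on the right by $\mN$ and take the trace.
\end{proof}

\begin{corollary}[Commutators]
Let $\mX,\mY\in\SPA^r$, and put $x=\tr(\mX)$, $y=\tr(\mY)$, $z=\tr(\sigma(\mX)\mY)$ and $\mW=\sigma(\sigma(\mY)\mX)$. Then
\[\tr\bigl(\mX\,\sigma(\sigma(\mY)\sigma(\mX^\dagger))\,\mY^\dagger\bigr)=xx^*+yy^*+\tr(\mX\mW\sigma(\mY))-xzy^*.\]
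\end{corollary}
\begin{proof}
By \eqref{eq:basic} and $\mY\mY^\dagger=\Id$, the matrix on the left is $\mX(x^*\mY-\mW)\mY^\dagger=\mX x^*-\mX\mW y^*+\mX\mW\sigma(\mY)$. By \eqref{eq:basic} and Theorem~\ref{thm:CH}, $\tr(\mX\mW)=\tr(\sigma(\mY)\mX\sigma(\mX))^*=(z^*x^*-y^*)^*=xz-y$.
\end{proof}

\subsection{A Correction for Powers}
According to \cite[Corollary 4.8]{GKW}, the trace of an alternating product $\cdots\mM\sigma(\mM)\mM$ is a Chebyshev polynomial in $x=\tr(\mM)$ and $x^*$ whenever $\mM\in\SPA$. This fails for three factors.

\begin{example}
Let $\A=\Mat_2(\Z)$ with the transpose, and take
\[E=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad B=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad \mM=\begin{bmatrix}BE&B\\-B^{-*}&0\end{bmatrix}\in\SPA.\]
Here $x=BE=E$, so every integer polynomial in $x$ and $x^*$ is diagonal. However,
\[\tr(\mM\sigma(\mM)\mM)=xx^*x-2x-B^{-*}EB^*B=\begin{bmatrix}-2&-1\\1&1\end{bmatrix}.\]
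\end{example}

The remedy is to nest the involutions. For $\mM\in\SPA$ put $\mM_1=\mM$, and let $\mM_{n+1}=\sigma(\mM_n)\mM$ for odd $n$ and $\mM_{n+1}=\mM\sigma(\mM_n)$ for even $n$. If $\A$ is commutative, then $\sigma$ is multiplicative on matrices and $\mM$ commutes with $\sigma(\mM)$, so $\mM_n$ is the alternating product. Let $c_0=2$, $c_1=t$ and $c_{n+1}=tc_n-c_{n-1}$.

\begin{proposition}
We have $\tr(\mM_n)=c_n(x)$, where $t^j$ is evaluated as the alternating word $\cdots xx^*x$ of length $j$.
\end{proposition}
\begin{proof}
Let $a_0=0$ and $a_1=1$. Let $a_{n+1}=xa_n-a_{n-1}$ for odd $n$ and $a_{n+1}=x^*a_n-a_{n-1}$ for even $n$. For odd $n$ the element $a_n$ lies in $\Z[x^*x]$ and so is symmetric; for even $n$ it lies in $x\Z[x^*x]$. Induction with Theorem~\ref{thm:CH} gives
\[\mM_n=\mM a_n-a_{n-1}\Id\quad(n\text{ odd}),\qquad \mM_n=a_n^*\mM-a_{n-1}\Id\quad(n\text{ even}).\]
Thus $\tr(\mM_n)$ is a universal integer combination of alternating words ending in $x$. Its coefficients are determined by the case of $\SL_2(\Z)$, where $\mM_n=\mM^n$ has trace $c_n(x)$.
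\end{proof}

\section{The Hopf Algebra of Matrix Functions}\label{sec:hopf}

Let $k$ be a commutative ring with an involution, and let $q\in k$ be a unit with $q^*=q^{-1}$. This includes the base ring $k_q$ of \cite{GKW}. A \keyword{$(k,\sigma)$-algebra} is a unital $k$-algebra with an anti-involution $\sigma$ compatible with that of $k$. Morphisms are $k$-algebra maps commuting with $\sigma$. We apply them to matrices entrywise, so they preserve products and adjoints.

\begin{definition}
The \keyword{algebra of matrix functions} $\HH$ is the $(k,\sigma)$-algebra generated by the four entries of a matrix $\mU$, subject to $\mU^\dagger\mU=\mU\mU^\dagger=\Id$.
\end{definition}

By \eqref{eq:entries} this is the algebra $\mathcal{O}(\mathrm{SP}^\sigma(2))_q$ of \cite{GKW}. Its presentation says that for every $(k,\sigma)$-algebra $\B$ there is a bijection
\begin{equation}\label{eq:points}
\mathrm{Hom}(\HH,\B)\longrightarrow\SP_2(\B,\sigma)_q,\qquad f\mapsto f(\mU).
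\end{equation}

The \keyword{interleaved tensor algebra} $T_2^*(\HH)$ is spanned by words in two copies $\HH'$, $\HH''$ of $\HH$. Adjacent letters from the same copy are multiplied, scalars are identified, and $\sigma$ reverses a word while acting on each letter. This is the free product of the two copies over $k$; let $\iota',\iota''\colon\HH\to T_2^*(\HH)$ be the natural maps. Any two morphisms $f,g\colon\HH\to\B$ define a morphism $(f,g)\colon T_2^*(\HH)\to\B$, which applies $f$ to letters from $\HH'$ and $g$ to letters from $\HH''$ and multiplies the results. In this notation, the two diagrams defining a $\sigma$-commutative Hopf algebra in \cite[Section 6.3]{GKW} are the identities \eqref{eq:axioms} below.

\begin{theorem}[Hopf Structure]\label{thm:hopf}
Write $\mU'=\iota'(\mU)$ and $\mU''=\iota''(\mU)$, and let $\eta\colon k\to\HH$ be the unit. There are unique morphisms $\Delta\colon\HH\to T_2^*(\HH)$, $\epsilon\colon\HH\to k$ and $S\colon\HH\to\HH$ with
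\[\Delta(\mU)=\mU'\mU'',\qquad\epsilon(\mU)=\Id,\qquad S(\mU)=\mU^\dagger.\]
They satisfy
\begin{equation}\label{eq:axioms}
(S,\id)\Delta=\eta\epsilon=(\id,S)\Delta,\qquad \Delta S=(\iota''S,\iota'S)\Delta,
\end{equation}
and $\Delta$ is coassociative with counit $\epsilon$. The bijection \eqref{eq:points} is a group isomorphism for the convolution product $(f,g)\Delta$.
\end{theorem}
\begin{proof}
The matrices $\mU'\mU''$, $\Id$ and $\mU^\dagger=\mU^{-1}$ are symplectic by Lemma~\ref{lem:group}, so \eqref{eq:points} provides the three morphisms. Morphisms out of $\HH$ are equal if they agree on $\mU$, and on $\mU$ the identities \eqref{eq:axioms} read
\[\mU^{-1}\mU=\Id=\mU\mU^{-1},\qquad(\mU'\mU'')^{-1}=(\mU'')^{-1}(\mU')^{-1}.\]
Likewise coassociativity reads $(\mU'\mU'')\mU'''=\mU'(\mU''\mU''')$ in the free product of three copies, and the counit law reads $\Id\,\mU=\mU=\mU\,\Id$. Finally, $(f,g)\Delta$ sends $\mU$ to $f(\mU)g(\mU)$.
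\end{proof}

\section{Noncommutative Markov Triples}\label{sec:markov}

We return to an arbitrary involutive ring $\A$ and to $q=1$.

\begin{definition}
Put $T(A,B,C)=A^{-*}BC^{-*}$. The \keyword{angles} of a triple $\vt=(A,B,C)$ of units are the values of $T$ on its six permutations. Their sum is the \keyword{Markov function} $F(\vt)$. We call $\vt$ a \keyword{seed} if its angles are symmetric. Its \keyword{rotation} is $(B,C,A)$ and its \keyword{mutation} is
\[\mu\vt=(A',C,B^*),\qquad A'=C^*A^{-1}C^*+BA^{-*}B.\]
\end{definition}

\begin{definition}
A \keyword{positive structure} is a set $P$ of symmetric units which contains $1$ and is closed under sums, inverses, and the maps $V\mapsto B^*VB$ for units $B$. Given $P$, a seed is \keyword{positive} if its angles lie in $P$.
\end{definition}

Rotation only permutes the angles. Furthermore
\begin{equation}\label{eq:rotate}
T(A,B,C)^{-*}=AB^{-*}C,\qquad T(B,C,A)=A^{-1}\,T(A,B,C)^{-*}A^{-*}.
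\end{equation}
So, as noted in \cite{GKW}, symmetry or positivity need only be tested on one even and one odd permutation.

\subsection{The Vieta Involution}

\begin{theorem}[Markov Equation]\label{thm:markov}
Let $\vt=(A,B,C)$ be a seed. If $A'$ is a unit, then $\mu\vt$ is a seed and
\[\mu^2\vt=(A^*,B^*,C^*),\qquad F(\mu\vt)=F(\vt).\]
If $\vt$ is positive, then $A'$ is a unit and $\mu\vt$ is positive. Thus mutations and rotations of a positive seed $\vt_0$ can be iterated indefinitely, and every resulting triple solves $F=F(\vt_0)$.
\end{theorem}
\begin{proof}
Substituting the definition of $A'$ gives
\begin{equation}\label{eq:add}
\begin{aligned}
T(B^*,A',C)&=B^{-1}C^*A^{-1}+A^{-*}BC^{-*}=T(A,C,B)+T(A,B,C),\\
T(C,A',B^*)&=A^{-1}C^*B^{-1}+C^{-*}BA^{-*}=T(B,C,A)+T(C,B,A),
\end{aligned}
\end{equation}
where in each line we used the symmetry of the first angle on the right. Both sums are symmetric, and they lie in $P$ if $\vt$ is positive. In that case $B^{-1}A'C^{-*}$ is a unit, and hence so is $A'$. By \eqref{eq:rotate}, $\mu\vt$ is a seed, and it is positive if $\vt$ is.

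Call the first sum $V$. Then $V=A^{-*}(BC^{-*}+CB^{-*})$, while $A'=BVC^*$ and $(A')^*=CVB^*$. The first entry of $\mu^2\vt$ is therefore
\[B(A')^{-1}B+C(A')^{-*}C=(BC^{-*}+CB^{-*})V^{-1}=A^*,\]
which proves $\mu^2\vt=(A^*,B^*,C^*)$.

Now let $G(\vt)=T(B,A,C)+T(C,A,B)$. Adding the two lines of \eqref{eq:add} gives the analogue of \eqref{eq:classical}:
\[F(\vt)=G(\vt)+G(\mu\vt).\]
Since $G(\mu^2\vt)=G(\vt)^*=G(\vt)$, the right side is unchanged when $\vt$ is replaced by $\mu\vt$.
\end{proof}

The recurrence along the Fibonacci branch \cite[Section 8.3]{GKW} follows from the same formulas.

\begin{corollary}
Let $(A,B,C)$ be a seed with $A'$ a unit. Then $\Phi(A,B,C)=T(C,A,B)+T(A,B,C)+T(A,C,B)$ is unchanged by $(A,B,C)\mapsto(B^*,A',C)$. If $C=C^*$, then $A'=B\Phi C-A^*$.
\end{corollary}
\begin{proof}
Apply the first line of \eqref{eq:add} to $\vt$ and the second to $\mu\vt$. Since $T(C,A,B)=T(B^*,A^*,C^*)$, both $\Phi(A,B,C)$ and $\Phi(B^*,A',C)$ equal $T(B^*,A^*,C^*)+T(B^*,A',C)=B^{-1}(A^*C^{-1}+A'C^{-*})$.
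\end{proof}

\subsection{Cohn Pairs and Integrality}
Let $R\subseteq\A$ be a subring stable under $\sigma$, and let $\ve=(1,0)^T$. Write $\ell(\mM)$ for the lower left entry of $\mM$, so that $\ell(\mM^\dagger)=-\ell(\mM)^*$.

\begin{definition}
A \keyword{Cohn pair} over $R$ is a pair $\mX,\mY\in\SP_2(R,\sigma)$ with $(\mX\mY+\mY\mX)\ve=0$. It \keyword{represents} the triple $(\ell(\mX\mY)^*,\ell(\mY),\ell(\mX))\in R^3$.
\end{definition}

\begin{lemma}\label{lem:exists}
A seed $(A,B,C)$ consisting of units of $R$ is represented by a Cohn pair over $R$.
\end{lemma}
\begin{proof}
Let $p,b,c\in R$, with $p$ a unit and with $cp^{-1}$ and $p^{-1}b$ symmetric. Then
\[\begin{bmatrix}1&0\\cp^{-1}&1\end{bmatrix}\begin{bmatrix}p&0\\0&p^{-*}\end{bmatrix}\begin{bmatrix}1&p^{-1}b\\0&1\end{bmatrix}=\begin{bmatrix}p&b\\c&\bullet\end{bmatrix}\]
is symplectic, since each factor is. We will not need the entry $\bullet$. Take
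\[\mX=\begin{bmatrix}A^{-1}B^*&A^{-1}CA^{-*}\\C&\bullet\end{bmatrix},\qquad
\mY=\begin{bmatrix}-A^{-1}C^*&A^{-1}BA^{-*}\\B&\bullet\end{bmatrix}.\]
Up to sign, the four elements required to be symmetric are $CB^{-*}A$, $B^{-*}CA^{-*}$, $BC^{-*}A$ and $C^{-*}BA^{-*}$. By \eqref{eq:rotate} each is an angle or the inverse of one. For $\vw=(0,A^*)^T$ we read off
\[\mX^\dagger\vw=(-A^{-1}C^*,\,B)^T=\mY\ve,\qquad \mY^\dagger\vw=(-A^{-1}B^*,\,-C)^T=-\mX\ve.\]
Hence $\mX\mY\ve=\vw=-\mY\mX\ve$, and in particular $\ell(\mX\mY)=A^*$.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $(\mX,\mY)$ be a Cohn pair over $R$ representing $(A,B,C)$, where $A$ is a unit of $\A$. Then $(-\mY^{-1},\mX\mY)$ and $(\mX,\mX^{-1}\mY)$ are Cohn pairs over $R$. They represent $(C^*,A^*,B^*)$ and $(B^*,A',C)$ respectively.
\end{lemma}
\begin{proof}
The two moves multiply $\mX\mY+\mY\mX$ on the left by $-\mY^{-1}$ and by $\mX^{-1}$, so they give Cohn pairs. The first triple follows from $-\mY^{-1}\mX\mY\ve=\mX\ve$. For the second we must show $\ell(\mX^{-1}\mY)=A'$.

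Write $\mX\ve=(p,C)^T$, $\mY\ve=(r,B)^T$ and $\vw=\mX\mY\ve=(sA^*,A^*)^T$ with $s\in\A$. The lower left entry of $(\mX\mY)^\dagger\mX\mY=\Id$ is $A(s^*-s)A^*$, so $s$ is symmetric. The second coordinates of $\mX^\dagger\vw=\mY\ve$ and $\mY^\dagger\vw=-\mX\ve$ give
\[p^*=C^*s+BA^{-*},\qquad r^*=B^*s-CA^{-*}.\]
Therefore $\ell(\mX^\dagger\mY)=p^*B-C^*r=BA^{-*}B+C^*A^{-1}C^*=A'$.
\end{proof}

\begin{theorem}[Integrality]\label{thm:integral}
Let $\vt_0$ be a seed consisting of units of $R$. Then every triple obtained from $\vt_0$ by a sequence of rotations and mutations defined in $\A$ has its entries in $R$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:exists}, $\vt_0$ is represented by a Cohn pair over $R$. The first move of Lemma~\ref{lem:moves}, applied twice, rotates the triple. The second move followed by this rotation mutates it. So every triple in question is represented by a Cohn pair over $R$.
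\end{proof}

\begin{remark}
Theorems~\ref{thm:markov} and~\ref{thm:integral} apply to all the admissible starting triples in the examples of \cite{GKW}. Taking $R$ to be generated by the entries of $\vt_0$, their inverses, and the images of these under $\sigma$ shows that all entries of all mutated triples are noncommutative Laurent polynomials. Berenstein and Retakh also prove that the coefficients are nonnegative. Our argument does not give this, and the construction of Markov triples does not need it.
\end{remark}

\begin{example}
For $\A=\mathbb{Q}$, $R=\Z$ and $\vt_0=(1,1,1)$, Lemma~\ref{lem:exists} gives
\[\mX=\begin{bmatrix}1&1\\1&2\end{bmatrix},\qquad\mY=\begin{bmatrix}-1&1\\1&-2\end{bmatrix}.\]
The entries $\ell(\mX^{-n}\mY)$ for $n\geq0$ are the Markov numbers $1,2,5,13,\dots$ of the Fibonacci branch.
\end{example}

\begin{thebibliography}{ABRRW22}

\bibitem[ABRRW22]{ABRRW} D.~Alessandrini, A.~Berenstein, V.~Retakh, E.~Rogozinnikov and A.~Wienhard, \emph{Symplectic groups over noncommutative algebras}, Selecta Math. (N.S.) \textbf{28} (2022).

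\bibitem[AGRW24]{AGRW} D.~Alessandrini, O.~Guichard, E.~Rogozinnikov and A.~Wienhard, \emph{Noncommutative coordinates for symplectic representations}, Mem. Amer. Math. Soc. (2024).

\bibitem[BG25]{BG} E.~Banaian and Y.~Gyoda, \emph{Cluster algebraic interpretation of generalized Markov numbers and their matrixizations}, arXiv:2507.06900.

\bibitem[BR18]{BR} A.~Berenstein and V.~Retakh, \emph{Noncommutative marked surfaces}, Adv. Math. \textbf{328} (2018), 1010--1087.

\bibitem[Bro81]{Brown} L.~G.~Brown, \emph{Ext of certain free product $C^*$-algebras}, J. Operator Theory \textbf{6} (1981), 135--141.

\bibitem[CHJ24]{CHJ} M.~Cuntz, T.~Holm and P.~J{\o}rgensen, \emph{Noncommutative frieze patterns with coefficients}, arXiv:2403.09156.

\bibitem[Coh55]{Cohn} H.~Cohn, \emph{Approach to Markoff's minimal forms through modular functions}, Ann. of Math. (2) \textbf{61} (1955), 1--12.

\bibitem[CU15]{CU} G.~C\'ebron and M.~Ulrich, \emph{Haar states and L\'evy processes on the unitary dual group}, arXiv:1505.08083.

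\bibitem[EVW25]{EVW} S.~J.~Evans, A.~P.~Veselov and B.~Winn, \emph{Arithmetic and geometry of Markov polynomials}, arXiv:2501.14882.

\bibitem[GKW24]{GKW} Z.~Greenberg, D.~Kaufman and A.~Wienhard, \emph{$\SL_2$-like properties of matrices over noncommutative rings and generalizations of Markov numbers}, arXiv:2402.19300.

\bibitem[MW11]{MW} G.~Musiker and L.~Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, arXiv:1108.3382.

\bibitem[Voi87]{V} D.~Voiculescu, \emph{Dual algebraic structures on operator algebras related to free products}, J. Operator Theory \textbf{17} (1987), 85--98.

\bibitem[Wie25]{W} A.~Wienhard, \emph{Positivity and non-commutativity}, arXiv:2511.12771.

\bibitem[Zha91]{Z} J.~J.~Zhang, \emph{$H$-algebras}, Adv. Math. \textbf{89} (1991), 144--191.

\end{thebibliography}
\end{document}
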